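# A short proof of the convergence estimate for the Schröder–Siegel problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analytic map of $\mathbb C^n$ with a fixed point, whose linear part is diagonal and satisfies Bruno's condition, can be linearized in a polydisk of radius at least $\mathrm{const}\cdot e^{-\Gamma}$, where $\Gamma$ is the Bruno sum of the eigenvalues. For $n>1$ this estimate, with the optimal coefficient $1$ in front of $\Gamma$, is due to Giorgilli, Locatelli and Sansottera. We give a short, elementary proof. The nonlinear terms are removed one degree at a time, and at each step the removed term pays for all the new terms it creates. Each small divisor then serves only to choose the next radius, and the losses of radius telescope to $e^{-\Gamma}$. No counting of small divisors is needed.

## 1. Introduction and statement of the result

This note concerns the size of the domain in which an analytic map is conjugated to its linear part. Its purpose is to prove the main theorem of Giorgilli, Locatelli and Sansottera [7] with as few tools as possible.

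Let
$$
x'=f(x)=\Lambda x+v_1(x)+v_2(x)+\dots,\qquad x\in\mathbb C^n, \tag{1}
$$
converge near the origin, where $v_s$ is a homogeneous polynomial map of degree $s+1$ and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ is invertible. Schröder's problem [12] asks for coordinates $y=x+\psi(x)$, with $\psi$ starting at degree two, in which (1) reads $y'=\Lambda y$. The denominators that appear in $\psi$ are measured by
$$
\beta_0=1,\qquad \beta_r=\min_{|k|=r+1,\ 1\le j\le n}\Bigl|\frac{\lambda^k}{\lambda_j}-1\Bigr|\quad(r\ge1),\qquad \alpha_r=\min_{0\le s\le r}\beta_s ,
$$
where $k$ runs over multi-indexes with non-negative entries. The eigenvalues are *non-resonant* if no $\beta_r$ vanishes. In that case there is a unique formal solution $\psi$.

Siegel [13] proved convergence for $n=1$ under a diophantine condition, and Bruno [2] did so under the weaker condition that bears his name. The classical arguments bound the convergence radius $\rho$ by $\ln\rho\ge -C\Gamma+C'$ with $C=2$, where $\Gamma$ is the sum (2) below. For $n=1$, Yoccoz [14] obtained $C=1$ and showed that this value is optimal. Carletti and Marmi [3] recovered $C=1$ by majorant series and Davie's lemma.

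We know two proofs of the estimate with $C=1$ for maps in any dimension. The first [7] follows the treatment of vector fields by Giorgilli and Marmi [8]. It represents maps by Lie transforms and controls the products of divisors through a partial ordering on sets of indexes. The second, by Fauvet, Menous and Sauzin [5], expands the conjugacy over Écalle's decorated forests and bounds the product of the divisors attached to each forest. Both depend on a combinatorial analysis of how the divisors accumulate.

Iterative proofs avoid that analysis by shrinking the radius until the remainder is small compared with the next divisors. Bruno's scheme, presented for $n=1$ by Bernard [1], doubles the order at each step and gives the coefficient $2$. Gaivão and Morgadinho [6], adapting a scheme for flows on the torus [4], recently reached $C=1$ for $n=1$. Each of their steps solves a nonlinear equation and loses a fixed factor in the norm. They can afford this because the steps follow the denominators of a continued fraction, which grow geometrically.

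Our proof is iterative too, and [1, 6] are the closest to it in method. The weighted norm, the elementary estimates of Lemma 2 and the shrinking of the radius are all found there. Removing one degree at a time is Poincaré's classical procedure, also followed in [7, 8], and the weights $\alpha_r/r^2$ are taken from [7]. The idea of combining slow iteration with weighted $\ell^1$ norms is due to Rüssmann [11] and Pöschel [10]. What we add is inequality (11): a step that removes a single degree loses no factor in the norm. Such steps can therefore be taken at every degree, and the sum $\Gamma$ appears by telescoping, in any dimension.

We now state the result. The arithmetic hypothesis is the form of Bruno's condition used in [7].

**Condition $\tau$.** The sum
$$
\Gamma=-\sum_{r\ge1}\frac{\ln\alpha_r}{r(r+1)} \tag{2}
$$
is finite.

For an $n$-tuple $v$ of power series with components $\sum_k v_{j,k}x^k$, set
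$$
\|v\|_\rho=\sum_{j=1}^n\sum_k|v_{j,k}|\,\rho^{|k|}\in[0,\infty].
$$
Write (1) as $f=\Lambda(\mathrm{id}+g)$, and fix $b>0$ such that
$$
\|g\|_b\le b. \tag{3}
$$
Every sufficiently small $b$ will do, since $g$ converges and starts at degree two.

**Theorem.** *Assume that the eigenvalues of $\Lambda$ are non-resonant and satisfy condition $\tau$. Then there is a near-identity transformation $y=x+\psi(x)$ that gives the map (1) the normal form $y'=\Lambda y$ and is analytic and injective in the polydisk of radius*
$$
B^{-1}e^{-\Gamma},\qquad B=1000/b .
$$
*The series of the inverse transformation converges in the same polydisk.*

As in [7], the constant $B$ is universal once the size of the nonlinear part has been fixed. A rescaling of the coordinates makes $b=1$, and then $B$ is the same number for all eigenvalues and all dimensions.

Section 2 describes the formal algorithm, Section 3 contains the estimates, and Section 4 concludes the proof. No outside result is used. The appendix, which the proof does not need, expresses $b$ in terms of the constants used in [7] and [5].

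## 2. Formal algorithm

By a *series* we mean an $n$-tuple of formal power series without constant term. A series has *order at least $r$* if all its monomials have degree at least $r+1$. A sequence of series *converges formally* if each coefficient is eventually constant.

### 2.1 Conjugation of maps

Suppose that $f^{(r)}=\Lambda(\mathrm{id}+g^{(r)})$, where $g^{(r)}$ has order at least $r\ge1$. Let $p_r$ be the homogeneous part of $g^{(r)}$ of degree $r+1$, with coefficients $p_{j,k}$. Define homogeneous polynomial maps $u_r$ and $w_r$ of the same degree by
$$
u_r\ \text{ with coefficients }\ \frac{p_{j,k}}{\lambda^k/\lambda_j-1},\qquad\qquad w_r=u_r+p_r . \tag{4}
$$

**Lemma 1.** *The map $f^{(r+1)}=(\mathrm{id}-u_r)\circ f^{(r)}\circ(\mathrm{id}-u_r)^{-1}$ equals $\Lambda(\mathrm{id}+g^{(r+1)})$, where*
$$
g^{(r+1)}=E_r\circ(\mathrm{id}-u_r)^{-1},\qquad
E_r=\bigl[g^{(r)}-p_r\bigr]-\bigl[w_r\circ(\mathrm{id}+g^{(r)})-w_r\bigr]. \tag{5}
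$$
*The series $g^{(r+1)}$ has order at least $r+1$.*

*Proof.* By (4) we have $u_r(\Lambda x)=\Lambda w_r(x)$. Hence
$$
(\mathrm{id}-u_r)\circ f^{(r)}=\Lambda\,(\mathrm{id}-w_r)\circ(\mathrm{id}+g^{(r)})=\Lambda\,(\mathrm{id}-u_r+E_r).
$$
Composing on the right with $(\mathrm{id}-u_r)^{-1}$ gives (5). The first bracket in $E_r$ has order at least $r+1$, and the second has order at least $2r\ge r+1$. ∎

### 2.2 Construction of the normal form

Start from $g^{(1)}=g$ and apply Lemma 1 for $r=1,2,\dots$. The composition $\mathrm{id}+\psi_r=(\mathrm{id}-u_r)\circ\dots\circ(\mathrm{id}-u_1)$ conjugates $f$ to $f^{(r+1)}$ and satisfies
$$
\psi_0=0,\qquad \psi_r=\psi_{r-1}-u_r\circ(\mathrm{id}+\psi_{r-1}). \tag{6}
$$
The last term has order at least $r$, so $\psi_r$ converges formally to a series $\psi$ of order at least $1$. Since $f^{(r)}$ converges formally to $\Lambda$, we obtain
$$
(\mathrm{id}+\psi)\circ f=\Lambda\,(\mathrm{id}+\psi). \tag{7}
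$$

## 3. Quantitative estimates

### 3.1 Norms and compositions

A bound $\|v^{(m)}\|_\rho\le K$ passes to a formal limit $v$, because any finite part of the sum $\|v\|_\rho$ is part of the sum $\|v^{(m)}\|_\rho$ for large $m$. We also need three standard properties of the norm.

**Lemma 2.** *Let $u,v$ be series with $\|u\|_\rho\le\eta$.*

*(i) If $v$ has order at least $r$ and $0<\theta\le1$, then $\|v\|_{\theta\rho}\le\theta^{r+1}\|v\|_\rho$.*

*(ii) We have $\|v\circ(\mathrm{id}+u)\|_\rho\le\|v\|_{\rho+\eta}$. If $v$ is homogeneous of degree $r+1$, then*
$$
\|v\circ(\mathrm{id}+u)-v\|_\rho\le\bigl((1+\eta/\rho)^{r+1}-1\bigr)\|v\|_\rho .
$$

*(iii) If $u$ has order at least $1$ and $\eta<\rho$, then $\|v\circ(\mathrm{id}-u)^{-1}\|_{\rho-\eta}\le\|v\|_\rho$.*

*Proof.* Claim (i) is immediate.

(ii) On scalar series the norm $\sum_k|a_k|\rho^{|k|}$ is submultiplicative. Expanding $(x+u(x))^k$ as a product of $|k|$ binomials gives
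$$
\|(x+u(x))^k\|_\rho\le(\rho+\eta)^{|k|},\qquad \|(x+u(x))^k-x^k\|_\rho\le(\rho+\eta)^{|k|}-\rho^{|k|}.
$$
Multiply by $|v_{j,k}|$ and sum.

(iii) The inverse is $\mathrm{id}+z$, where $z=u\circ(\mathrm{id}+z)$. The iteration $z_0=0$, $z_{m+1}=u\circ(\mathrm{id}+z_m)$ fixes one more degree at each step, so it converges formally to $z$. By (ii), $\|z_m\|_{\rho-\eta}\le\eta$ implies $\|z_{m+1}\|_{\rho-\eta}\le\|u\|_\rho\le\eta$. Thus $\|z\|_{\rho-\eta}\le\eta$, and the claim follows from (ii). ∎

### 3.2 Small divisors and choice of the radii

Set
$$
\delta_r=\frac1{(r+2)^2},\qquad \varepsilon_r=\alpha_r\delta_r .
$$
The sequence $\varepsilon_r$ is decreasing, and
$$
\alpha_r\le1,\qquad (r+1)\delta_r\le\tfrac14,\qquad \sum_{r\ge1}\delta_r\le\tfrac12 .
$$
Define the radii by
$$
\rho_1=\varepsilon_1b,\qquad \rho_{r+1}=(1-\delta_r)^2\Bigl(\frac{\varepsilon_{r+1}}{\varepsilon_r}\Bigr)^{1/(r+1)}\rho_r . \tag{8}
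$$

**Lemma 3.** *For every $r\ge1$ we have $\rho_r\ge\rho_*$, where $\rho_*=b\,e^{-\Gamma}/100$.*

*Proof.* Take logarithms in (8) and collect the coefficient of each $\ln\varepsilon_s$:
$$
\ln\frac{\rho_r}{b}=2\sum_{s=1}^{r-1}\ln(1-\delta_s)+\sum_{s=1}^{r-1}\frac{\ln\varepsilon_s}{s(s+1)}+\frac{\ln\varepsilon_r}{r}.
$$
The first term is at least $-\ln4$, because $\prod(1-\delta_s)\ge1-\sum\delta_s\ge\frac12$. Since $\frac1r=\sum_{s\ge r}\frac1{s(s+1)}$ and $\varepsilon_s$ decreases, the other two terms add up to at least
$$
\sum_{s\ge1}\frac{\ln\varepsilon_s}{s(s+1)}=-\Gamma-2\sum_{s\ge1}\frac{\ln(s+2)}{s(s+1)} .
$$
Summation by parts shows that the last series equals $\ln3+\sum_{s\ge2}\frac1s\ln\frac{s+2}{s+1}$, which is at most $\ln3+\frac12$. Hence $\rho_r\ge b\,e^{-\Gamma}/(36e)\ge\rho_*$. ∎

### 3.3 Iteration lemma

**Lemma 4.** *For every $r\ge1$,*
$$
\|g^{(r)}\|_{\rho_r}\le\varepsilon_r\rho_r,\qquad \|u_r\|_{\rho_r}\le\delta_r\rho_r . \tag{9}
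$$

*Proof.* By (3) and Lemma 2(i), $\|g\|_{\rho_1}\le\varepsilon_1^2b=\varepsilon_1\rho_1$. Assume that the first inequality in (9) holds for some $r$, and write $\|\cdot\|$ for $\|\cdot\|_{\rho_r}$. From (4),
$$
\|u_r\|\le\frac{\|p_r\|}{\alpha_r},\qquad \|w_r\|\le\frac{2\|p_r\|}{\alpha_r}. \tag{10}
$$
Since $\|p_r\|\le\|g^{(r)}\|\le\alpha_r\delta_r\rho_r$, the second inequality in (9) follows.

We now estimate the two brackets in (5). The first has norm exactly $\|g^{(r)}\|-\|p_r\|$. For the second, note that $(1+\varepsilon_r)^{r+1}-1\le e^{\alpha_r/4}-1\le\alpha_r/2$. By Lemma 2(ii) and (10), its norm is at most $\frac{\alpha_r}{2}\|w_r\|\le\|p_r\|$. Therefore $\|E_r\|\le\|g^{(r)}\|$, and Lemma 2(iii) yields
$$
\|g^{(r+1)}\|_{(1-\delta_r)\rho_r}\le\|g^{(r)}\|_{\rho_r}. \tag{11}
$$

Finally, (8) says that $\rho_{r+1}=\theta\,(1-\delta_r)\rho_r$ with $\theta=(1-\delta_r)(\varepsilon_{r+1}/\varepsilon_r)^{1/(r+1)}\le1$. Since $g^{(r+1)}$ has order at least $r+1$, Lemma 2(i) and (11) give
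$$
\|g^{(r+1)}\|_{\rho_{r+1}}\le\theta^{r+2}\varepsilon_r\rho_r=(1-\delta_r)^{r}\varepsilon_{r+1}\rho_{r+1}\le\varepsilon_{r+1}\rho_{r+1}.
$$
This completes the induction. ∎

*Remark.* It matters that (11) carries no constant. A fixed factor $K>1$ there would cost a factor $K^{-1/(r+1)}$ in the radius at step $r$, and the product of these factors is zero.

## 4. Proof of the main theorem

Lemmas 3, 4 and 2(i) give $\|u_r\|_{\rho_*}\le\delta_r\rho_*$ for every $r$. If $\|\psi_{r-1}\|_{\rho_*/2}\le\rho_*/2$, then by Lemma 2(ii) the last term in (6) has norm at most $\delta_r\rho_*$ at radius $\rho_*/2$. By induction,
$$
\|\psi_r\|_{\rho_*/2}\le(\delta_1+\dots+\delta_r)\rho_*\le\rho_*/2 .
$$
The bound passes to the formal limit, so $\psi$ is analytic in the polydisk of radius $\rho_*/2$. Thus (7) is an identity between analytic maps near the origin, and $y=x+\psi(x)$ transforms (1) into $y'=\Lambda y$.

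It remains to check invertibility. By Lemma 2(i), $\|\psi\|_t\le2t^2/\rho_*$ for $t\le\rho_*/2$. In particular $\|\psi\|_{\rho_*/4}\le\rho_*/8$. Lemma 2(iii), with $u=-\psi$ and $v=\mathrm{id}$, then shows that $(\mathrm{id}+\psi)^{-1}$ converges in the polydisk of radius $\rho_*/8$. For $t=\rho_*/10$ we have $t+\|\psi\|_t<\rho_*/8$. Hence $\mathrm{id}+\psi$ has an analytic left inverse on the polydisk of radius $\rho_*/10=B^{-1}e^{-\Gamma}$, and is injective there. ∎

## Appendix A. The constant $B$

### A.1 Comparison with the hypotheses of [7] and [5]

In [7] the map is written as $x'=\Lambda\,T_Wx$. Here $W_s$ is a homogeneous vector field of degree $s+1$, and the Lie transform $T_Wx=x+\sum_{s\ge1}G_s$ is defined by
$$
G_s=W_s+\sum_{j=1}^{s-1}\frac js\,DG_{s-j}\cdot W_j .
$$
The constant $B$ of [7] depends on the numbers $A$ and $C_0$ in the hypothesis $\|W_s\|_1\le AC_0^{s-1}/s$ of its iteration lemma.

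These numbers also determine ours. Since $G_{s-j}$ has degree $s-j+1\le s$, we have $\|DG_{s-j}\cdot W_j\|_1\le s\|G_{s-j}\|_1\|W_j\|_1$. Therefore
$$
\|G_s\|_1\le AC_0^{s-1}+A\sum_{j=1}^{s-1}C_0^{j-1}\|G_{s-j}\|_1 ,
$$
and by induction $\|G_s\|_1\le A(A+C_0)^{s-1}$. As $g=\sum_sG_s$, inequality (3) holds with $b=1/(2A+C_0)$. Under the hypothesis of [7], the theorem thus holds with $B=1000\,(2A+C_0)$.

In [5] the components of $g$ are assumed bounded by $Md$ in the polydisk of radius $d$. There are at most $n^m$ monomials of degree $m$, so Parseval's identity and the Cauchy–Schwarz inequality give $\sum_{|k|=m}|g_{j,k}|\,d^m\le n^{m/2}Md$. With $q=\sqrt n\,b/d<1$ we obtain $\|g\|_b\le nMd\,q^2/(1-q)$. Hence (3) holds with $b=d/(n^2M+\sqrt n)$. Up to a numerical factor, this recovers the dependence on $n$ and $M$ found in [5].

### A.2 Dependence on the nonlinear part

Some normalization like (3) is unavoidable. Replacing $f(x)$ by $f(cx)/c$ with $c>0$ leaves $\Gamma$ unchanged and divides the convergence radius by $c$.

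Moreover, the normalization must concern $g=\Lambda^{-1}(v_1+v_2+\dots)$, as it does in [5, 7], rather than the $v_s$ themselves. Consider
$$
x_1'=a x_1+x_1x_2,\qquad x_2'=\mu x_2,
$$
where $0<a\le\frac12$ and $\mu$ is a fixed Bruno multiplier of modulus one. Each divisor either has the form $|\mu^r-1|$ or is at least $\frac12$, so $\Gamma$ stays bounded as $a\to0$. The normalizing transformation is $y_1=x_1\varphi(x_2)$, $y_2=x_2$, with $\varphi(0)=1$ and $\varphi(z)=(1+z/a)\varphi(\mu z)$. If $\varphi$ converged in a disk of radius larger than $a$, it would vanish at all the points $-a\mu^{-m}$, $m\ge0$, and hence identically. The radius is therefore at most $a$, although $v_1$ does not depend on $a$.
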